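# Exact dynamical exponent of the extended-critical transition in the *p*-wave-paired Aubry-André-Harper model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Aubry-André-Harper chain with *p*-wave pairing passes from an extended to a critical phase without closing its gap. The dynamical exponent of this transition has been known only from finite-size fits, $z\simeq3.61$. For golden-mean modulation we obtain it in closed form,

$$z=\frac{\ln\mu}{\ln(2+\sqrt5)}=3.611635\ldots,\qquad \mu-\frac{2+\sqrt5}{\mu}=49+22\sqrt5+3\sqrt{407+182\sqrt5},$$

with $\mu>0$. This is a renormalization-group calculation. We assume, and do not prove, that the band edge flows to a nondegenerate fixed point with the symmetry of the triangular lattice. From that assumption on, no approximation or numerical input is used. Trace identities determine $\mu$ without knowledge of the fixed-point Hamiltonian, and the result is independent of the pairing strength.

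## I. INTRODUCTION

Adding *p*-wave pairing to the Aubry-André-Harper (AAH) chain splits its localization transition in two. A critical phase (CP) opens between the extended phase (EP) and the localized phase [1]. At the localization boundary the gap closes, and simulations give $z\simeq1.388$ [2,3]. At the EP-CP boundary the gap stays open. Lv *et al.* [4] studied this point through entanglement, generalized fidelity susceptibilities and low-lying level spacings. They found $\nu\simeq1.000$ and $z\simeq3.610$, with no visible dependence on the pairing.

The value $\nu=1$ is understood from commensurate approximants [5]. We know of no analytical determination of $z$ at this transition. Even without pairing, $z$ depends on the arithmetic of the modulation, and a theory of this dependence was recently posed as an open problem [6]. The closest earlier work is that of Koch and Kocić on the unpaired chain. Koch established a golden-mean renormalization fixed point with computer assistance [7], and its scaling factors were observed numerically to be algebraic [8]. Decimation studies have also identified a separate triangular-lattice universality class, which includes the quasiperiodic Ising chain [9,10].

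In this work we calculate $z$ at the EP-CP transition. We use Wilkinson's renormalization by Wannier functions [11] and a fixed-point trace formula of the Atiyah-Bott and Ruelle type [12]. That analytic problems at real quadratic parameters can reduce to finite Fourier identities is an idea we take from recent work on quantum dilogarithms [13]. Our contribution is a closed system of such identities for this band edge, together with its solution.

Section II relates the model to the triangular lattice. Section III defines the renormalization step and states our assumptions. The trace identities are derived in Sec. IV and solved in Sec. V. Section VI gives checks and a summary.

## II. MODEL HAMILTONIAN

We consider

$$H=\sum_j(-Jc_j^\dagger c_{j+1}+\Delta c_jc_{j+1}+{\rm H.c.})+\sum_jV\cos(2\pi\alpha j+\phi)\left(c_j^\dagger c_j-\tfrac12\right),\tag{1}$$

with $\alpha=(\sqrt5-1)/2$ and $0<\Delta<J$. On a ring of odd Fibonacci length $N=F_n$, we replace $\alpha$ by $F_{n-1}/F_n$. The Bogoliubov energies $\epsilon_j$ are the singular values of

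$$Z=J_+U+J_-U^{-1}+\tfrac V2(W+W^{-1}),\qquad J_\pm=J\pm\Delta,\tag{2}$$

where $(U\psi)_j=-\psi_{j+1}$ and $(W\psi)_j=e^{i(2\pi\alpha j+\phi)}\psi_j$.

The EP-CP transition lies at $V_{c1}=2J_-$. There the level spacings at the bottom of the spectrum scale as $N^{-z}$. Since $\epsilon_1$ stays finite [4], we may equally study the spacings of $Z^\dagger Z$.

Throughout, $g=(1+\sqrt5)/2$, $\lambda=g^3=2+\sqrt5$ and $\omega=1/\lambda=2\alpha-1$. These satisfy

$$\lambda=4+\omega,\qquad1+\omega=2/g,\qquad1-\omega=2/g^2,\qquad1-\omega^2=4\omega.\tag{3}$$

The operator $Z^\dagger Z$ contains only monomials $U^mW^n$ with $m\equiv n\pmod 2$. They form a triangular lattice with unit vectors $(\pm2,0)$ and $(\pm1,\pm1)$. At $V=V_{c1}$, after shifting $\phi$ by $\pi\alpha$, $Z^\dagger Z$ equals $J_+^2$ plus $J_+J_-$ times the sum of the six unit magnetic translations, up to $O(J_-^2)$.

Each triangle carries flux $\alpha=(1+\omega)/2$. Reversing the sign of the six translations changes this flux to $\omega/2$. For $J_-\ll J_+$ we therefore have the isotropic triangular Hofstadter model with negative hopping and flux $\omega$ per cell.

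The triangular structure emerges at large $N$ for every $\Delta$, as Chambers' argument [14] shows. Twist the boundary so that $U^N=e^{i\kappa}$. The determinant $\det(Z^\dagger Z-y)$ is invariant when $U$ or $W$ is multiplied by $e^{2\pi i\alpha}$, and under $(U,W)\to(-U,-W)$. Its only phase-dependent terms therefore have the maximal degree $2N$ in $U^{\pm1},W^{\pm1}$, and these do not contain $y$. They can be read off from

$$\det Z=J_+^Ne^{i\kappa}+J_-^Ne^{-i\kappa}+2(V/2)^N\cos N\phi.$$

This gives

$$\frac{\det(Z^\dagger Z-y)}{(J_+J_-)^N}=\Pi_N(y)+2\cos2\kappa+4\gamma(1+\eta)\cos\kappa\cos N\phi+2\gamma^2\eta\cos2N\phi.\tag{4}$$

Here $\Pi_N$ is independent of the phases, $\gamma=(V/V_{c1})^N$ and $\eta=(J_-/J_+)^N$.

At $\gamma=1$ the dispersion is that of the isotropic triangular lattice, with exponentially small corrections. The anisotropy depends on $N\ln(V/V_{c1})$, so $\nu=1$, as in Ref. [5].

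We also need a lower bound on $z$. Spread the twist uniformly over the ring, and use the lowest state at the optimal twist as a trial state for every other twist. The lowest level then varies by $O(N^{-2})$ at most. This variation scales as $N^{-z}$, so $z\ge2$.

## III. RENORMALIZATION AT THE BAND EDGE

For $v=(m,n)$ with $m\equiv n\pmod2$, represent the magnetic translations on a chain with phase $\theta$:

$$(T_v\psi)_j=e^{i\pi m[\theta+(j+n/2)\omega]}\psi_{j+n}.\tag{5}$$

Let $\mathcal A$ consist of the sums $O=\sum_vO_vT_v$ with exponentially decaying coefficients. The nearest-neighbor model is $h_0=E_0-\sum_{\rm six}T_v$, where $E_0$ puts its lower edge at zero.

We call the representation (5) chain I. Applying $(m,n)\to(-n,m)$ to the operator first gives chain II, which corresponds to the real-space chain (1). We write $\rho$ for the rotation by $60^\circ$, and set $(S\psi)_j=(-1)^j\psi_j$ and $(I\psi)_j=\psi_{-j}$. An inversion-symmetric $h$ obeys

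$$h(\theta+1)=Sh(\theta)S,\qquad h(-\theta)=Ih(\theta)I.$$

One renormalization step keeps the lowest cluster of levels, which holds a fraction $\omega$ of the states. Orthonormal copies of a Wannier function $\xi$ span this cluster [11]:

$$\Xi_\theta(j,l)=(-1)^{jl}\xi(\theta+j\omega-l),\qquad\Xi_\theta^\dagger O(\theta)\Xi_\theta=(\Phi O)(\theta'),\qquad\theta'=-\lambda\theta.\tag{6}$$

The projected operator $\Phi O$ again belongs to $\mathcal A$, because $\lambda=\omega+4$ (Appendix A). We make the following two assumptions.

**(H1) Convergence.** At $V=V_{c1}$, iterating this step, with the edge energy subtracted and the energy rescaled, drives $Z^\dagger Z$ to a fixed point $h\in\mathcal A$:

$$h(\theta)\,\Xi_\theta=\mu^{-1}\,\Xi_\theta\,h(\theta').\tag{7}$$

The operator $h$ has the point symmetry of the triangular lattice. The function $\xi$ is real and invariant under $\rho$, hence even. Both $\xi$ and its Fourier transform decay exponentially. Apart from the energy, all symmetric perturbations at this flux are irrelevant or redundant.

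**(H2) Nondegeneracy.** The fixed point retains the following properties of $h_0$ (Appendix C).

(a) At the phases used below, $h(\theta)$ is onto when it acts on slowly growing sequences. Its kernel has dimension two in chain I and four in chain II. The Wronskian

$$\Omega(\psi,\chi)=\langle\psi,[h,\Theta]\chi\rangle,$$

where $\Theta$ projects onto $j>0$, is nondegenerate on the kernel. The exception is $\theta_s=(1-\omega)/2$ in chain I, where one link is cut. There $\Omega$ has a simple zero in $\theta$, and the kernel is spanned by solutions $\psi_<$ and $\psi_>$ living on the left and right of the cut.

(b) The space $\mathcal D=\mathcal A/(h\mathcal A+\mathcal Ah)$ has dimension seven, and its $\rho$-invariant part has dimension two. The other five directions are detected by the functionals $\ell_j=\ell\circ\rho^j$, which sum to zero, where

$$\ell(O)=\langle\psi_<,O(\theta_s)\psi_>\rangle.$$

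The operator $h$ is not a zero divisor. Up to multiples of $(1,1)$, the only pairs with $hO=O'h$ are $(O,O')=(O''h,hO'')$.

A perturbation in $h\mathcal A+\mathcal Ah$ is removed to first order by $h\to(1+O)h(1+O')$. Thus $\mathcal D$ is the space of scaling fields, and $\mu\Phi$ is the linearized renormalization map on it. One symmetric eigenvalue is $\mu$, which belongs to the constant operator. We call the other $\mu'$, so that $|\mu'|<1$, and we set $t=\mu+\mu'$.

A ring of $F_n$ sites has flux $F_{n-3}/F_n$ per cell, and one step turns it into a ring of $F_{n-3}$ sites. As usual in finite-size scaling, the deviation of the flux from $\omega$ matters only in the last few steps. Hence

$$z=\ln\mu/\ln\lambda.\tag{8}$$

The two odd Fibonacci subsequences end on different small rings. They therefore share $z$ but have different scaling functions, as observed in Ref. [4].

## IV. TRACE IDENTITIES

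### A. Action on the solutions

At the phases $\theta_k^\mp=k(1\mp\omega)/4$, with $k=0,1,2,3$, one has $\theta'=\pm\theta-k$. The renormalized chain is then a copy of the original one. The operators

$$K_k^-=\Xi S^k,\qquad K_k^+=\Xi S^kI$$

satisfy $hK=\mu^{-1}Kh$. They are trace class on slowly growing sequences, since they divide the growth rate by $\lambda$.

Let $R$ be the restriction of $\mu^{1/2}K$ to $\ker h$. Because $h$ is onto, the action of $K$ on the quotient by $\ker h$ is equivalent to $\mu^{-1}K$. Therefore

$${\rm tr}\,R^p=\mu^{p/2}(1-\mu^{-p})\,{\rm tr}\,K^p.\tag{9}$$

For $p=1$ this reads

$$\tau_k^\mp\equiv{\rm tr}\,R_k^\mp=\mu^{1/2}(1-\mu^{-1})\sum_j(-1)^{(k+1)j}\,\xi\big((1\mp\omega)(j+k/4)\big).\tag{10}$$

Evenness of $\xi$ gives $\tau_2^\mp=0$ and $\tau_3^\mp=\tau_1^\mp$.

The determinants follow from the Wronskian. The operator $\Xi^\dagger\Theta\Xi-\Theta$ is localized near the origin, so its commutator with $h$ vanishes between solutions. Equation (7) then gives

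$$\Omega_\theta(\Xi\psi,\Xi\chi)=\mu^{-1}\Omega_{\theta'}(\psi,\chi).$$

Inversion reverses the sign of $\Omega$, so $\det R_k^\mp=\pm1$ for $k=0,1$. At $\theta_2^-=\theta_s$ the Wronskian is linear in $\theta-\theta_s$, and this difference is multiplied by $-\lambda$. Hence $\det R_2^-=-\lambda$.

At $\theta=0$, let $r$ and $1/r$ be the eigenvalues of $R_0^-$ on the even and odd solutions. Then $\tau_0^\mp=r\pm1/r$. Define

$$A=r^2+r^{-2},\qquad P=(\tau_1^+)^2,\qquad Q=(\tau_1^-)^2.$$

Using ${\rm tr}\,R^2=({\rm tr}\,R)^2-2\det R$, we obtain

$${\rm tr}(R_0^-)^2=A,\quad{\rm tr}(R_1^-)^2=Q-2,\quad{\rm tr}(R_1^+)^2=P+2,\quad{\rm tr}(R_2^-)^2=2\lambda.\tag{11}$$

Chain II obeys the same fixed-point equation, with Wannier function (Appendix A)

$$\tilde\xi(y)=(2\omega)^{-1/2}\int e^{-i\pi xy/\omega}\xi(x)\,dx.$$

Tildes denote chain II quantities at $\theta=0$. Poisson summation gives

$$\sum_j(-1)^j\tilde\xi\big((1\mp\omega)j\big)=\frac{1\pm\omega}{\sqrt{2\omega}}\sum_j\xi\big((1\pm\omega)(j+1/4)\big),$$

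and hence

$$(\tilde\tau^-)^2=2gP,\qquad(\tilde\tau^+)^2=2Q/g.\tag{12}$$

The Wronskian pairs the two even solutions of chain II with the two odd ones. If the even block of $\tilde R$ has trace $\sigma$ and determinant $\delta$, the odd block therefore has trace $\sigma/\delta$ and determinant $1/\delta$. It follows that $\tilde\tau^\mp=\sigma(1\pm1/\delta)$, and that

$${\rm tr}\,\tilde R^2=\sigma^2(1+\delta^{-2})-2(\delta+\delta^{-1}),\qquad{\rm tr}\,\tilde R^2I=\sigma^2(1-\delta^{-2})-2(\delta-\delta^{-1}).$$

Put $Y=Q/g-gP=-2\sigma^2/\delta$. Unless $P=Q=0$, which Eq. (20) will exclude, we have $Y\neq0$ and

$${\rm tr}\,\tilde R^2=(gP+Q/g)(1+4/Y),\qquad{\rm tr}\,\tilde R^2I=\tilde\tau^-\tilde\tau^+(1+4/Y).\tag{13}$$

### B. Action on the perturbations

Equation (7) implies $\Phi(hO)=\mu^{-1}h\,\Phi O$ and $\Phi(Oh)=\mu^{-1}(\Phi O)h$. Consider the complex

$$\mathcal A\to\mathcal A\oplus\mathcal A\to\mathcal A,\qquad O\mapsto(Oh,hO),\qquad(O,O')\mapsto hO-O'h.$$

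The operators $\mu^{-2}\Phi$, $\mu^{-1}\Phi$ and $\Phi$ on its three terms commute with these maps. By (H2b), the cohomology consists of $\mathcal D$ and the line spanned by $(1,1)$. The alternating sum of traces equals the alternating sum on cohomology, so

$$\mu^p(1-\mu^{-p})^2\,{\rm tr}\,\Phi^p={\rm tr}_{\mathcal D}(\mu\Phi)^p-1.\tag{14}$$

The same identity holds with the inversion $\rho^3$ inserted.

We next find the action on the five nonsymmetric fields. The map $R_2^-$ preserves the side of the cut on which a solution lives, so it is diagonal in the basis $\psi_<,\psi_>$. Thus

$$\ell(\mu\Phi O)=\det R_2^-\;\ell(O)=-\lambda\,\ell(O).$$

Since $\rho\Phi=\Phi\rho^{-1}$ (Appendix A), $\mu\Phi$ sends $\ell_j$ to $-\lambda\ell_{-j}$.

Modulo the relation $\sum_j\ell_j=0$, the permutation $j\to-j$ has trace $1$, and $j\to3-j$ has trace $-1$. The traces of $\mu\Phi$, $\mu\Phi\rho^3$ and $(\mu\Phi)^2$ on $\mathcal D$ are therefore

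$$t-\lambda,\qquad t+\lambda,\qquad\mu^2+\mu'^2+5\lambda^2.$$

Appendix A expresses the left side of Eq. (14) as a sum of squared traces over the fixed phases. We obtain

$$\begin{aligned}A+2+2Q&=(1+\omega)(t-\lambda-1),\\A-2+2P&=(1-\omega)(t+\lambda-1),\end{aligned}\tag{15}$$

and

$$\sum_{a,b=0}^3M_{ab}^2=4\omega\,(\mu^2+\mu'^2+5\lambda^2-1).\tag{16}$$

Here $M_{ab}$ are the two-step traces, normalized as in Eq. (9), at the sixteen phases fixed by two steps.

### C. Constraints from the sixfold symmetry

Rotation invariance of $\xi$ imposes linear relations among the two-step traces. Appendix B shows that

$$A+2\lambda=2(P+Q),\tag{17}$$

$${\rm tr}\,\tilde R^2I=(r^2-r^{-2})/g,\tag{18}$$

$$\sum_{a,b}M_{ab}^2=3(P+Q)^2+6(P+Q-2\lambda)^2+6w^2+(Q-P-4)^2,\tag{19}$$

where $w={\rm tr}\,\tilde R^2-P-Q$.

## V. DYNAMICAL EXPONENT

Write $t=g^5s$ and $s_0=1+3\sqrt5$. Equations (15) and (17) are linear in $A$, $P$ and $Q$, with solution

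$$P=\frac g3(s+8),\qquad Q=\frac g3(\sqrt5g^2s-4),\qquad A+2=\frac{2g}3(g^4s-2).\tag{20}$$

Consequently,

$$gP+\frac Qg=\frac{2g^3}3(s+2),\qquad Y=\frac{2g}3(s-s_0),\qquad1+\frac4Y=\frac{s-4}{s-s_0}.$$

Square Eq. (18) and insert Eqs. (12) and (13). This gives $4g^2PQ(s-4)^2=(A^2-4)(s-s_0)^2$, or

$$(g^4s-2)(g^4s+1-3\sqrt5)(s-s_0)^2-g^2(s+8)(\sqrt5g^2s-4)(s-4)^2=0.\tag{21}$$

The left side factorizes as $p_1(s)\,p_2(s)$, where

$$\begin{aligned}p_1(s)&=s^2-(11+3\sqrt5)s+12\sqrt5-8,\\p_2(s)&=(16+7\sqrt5)s^2-(101+47\sqrt5)s+58+22\sqrt5.\end{aligned}\tag{22}$$

This fixes the sum $\mu+\mu'$ up to the choice of root. The product follows from Eqs. (16) and (19):

$$\mu\mu'+\lambda=-\frac\lambda4\left(3w^2+\omega^2t^2-8gt+32\lambda\right).$$

Equation (13) gives

$$w=g^2\left[\frac{4(s+2)}{s-s_0}-\frac{s-4}3\right].$$

Using $p_1=(s-4)(s-s_0)-6(s+2)$, we find

$$\mu\mu'=-\lambda-\frac{g^7}3\,p_1(s)\left[1-\frac{6(s+2)}{(s-s_0)^2}\right].\tag{23}$$

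Only one of the four roots is admissible.

| Root $s$ | Factor | Consequence |
|---|---|---|
| 0.5700 | $p_2$ | $Q<0$, impossible for the square of a real number |
| 1.1364 | $p_1$ | $\mu\approx12.93<\lambda^2$, contrary to $z\ge2$ |
| 5.9412 | $p_2$ | $\mu'\approx-57$, contrary to $\lvert\mu'\rvert<1$ |
| 16.5718 | $p_1$ | admissible |

The admissible root is $s=\big(11+3\sqrt5+3\sqrt{22+2\sqrt5}\big)/2$. Equation (23) then reduces to $\mu\mu'=-\lambda$, and

$$t=49+22\sqrt5+3\sqrt{407+182\sqrt5},\qquad\mu=\frac{t+\sqrt{t^2+4\lambda}}2=183.80672\ldots$$

By Eq. (8),

$$\boxed{\,z=\frac{\ln\mu}{\ln(2+\sqrt5)}=3.611635\ldots}\tag{24}$$

The irrelevant eigenvalue is $\mu'=-0.023046\ldots$, so its scaling dimension is exactly $-(z-1)$. Every fixed point that satisfies (H1) and (H2) has these eigenvalues. The pairing strength cannot enter.

## VI. DISCUSSION AND SUMMARY

The result passes three checks, none of which was used as input.

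First, it agrees with the simulations of Ref. [4]. In the scaling form used there, the peak of the generalized fidelity susceptibility $\chi_{2r+2}$ grows with exponent $2/\nu+2rz$.

| Quantity | This work | Ref. [4], two subsequences |
|---|---|---|
| Level spacing, $z$ | 3.611635 | $3.610\pm0.017$, $3.617\pm0.022$ |
| $\chi_3$ peak, $2+z$ | 5.611635 | $5.607\pm0.009$, $5.607\pm0.009$ |
| $\chi_4$ peak, $2+2z$ | 9.223271 | $9.220\pm0.007$, $9.201\pm0.023$ |

Reference [4] also quotes values near 3.615. They result from subtracting a fitted $2/\nu$, such as 1.991, instead of the exact value 2.

Second, the method can be tested on the unpaired golden-mean AAH chain, where three elementary steps rescale lengths by $\lambda$. With or without inversion, the fixed phases are the four inversion centers, and the nonsymmetric fields contribute $+\lambda$ to the trace. The analog of Eq. (15) is

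$$\sum(r\pm1/r)^2=(1\pm\omega)(t+\lambda-1).$$

Subtracting the two equations gives $16=2\omega(t+\lambda-1)$, so

$$t=15+7\sqrt5=30.652475842498528\ldots$$

Koch's computed eigenvalues $30.79005494022096246$ and $-0.13757909772243458$ [7] add up to this number to all digits shown.

Third, the polynomial $p_1$ appears in both Eq. (21) and Eq. (23). These come from different finite Fourier transforms, of orders 20 and 16. Its reappearance produces $\mu\mu'=-\lambda$, a relation that Koch's two eigenvalues also satisfy.

In summary, we have replaced the fitted exponent of the EP-CP transition by the closed expression (24) and explained why it does not depend on $\Delta$. The result is conditional on (H1) and (H2), and a mathematical proof that the flow converges to such a fixed point remains open. We have not treated other frequencies. Nor have we treated $\Delta>J$, where $J_-$ changes sign and the triangular lattice becomes frustrated.

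## APPENDIX A: THE PROJECTION MAP AND ITS TRACE

Insert Eq. (5) into Eq. (6) and apply Poisson summation to the site index. Using $\lambda=\omega+4$, the coefficient of $T_{v'}$ in $\Phi T_v$ is

$$\Phi_{v'v}=\lambda\,(-1)^{v\wedge\bar v'}\langle\xi,T_{v-\lambda\bar v'}\xi\rangle.\tag{A1}$$

Here $\bar v=(-m,n)$ and $v\wedge v'=(mn'-nm')/2$. For real $u$, $T_u=\exp(i\pi u_1x+\omega u_2\partial_x)$ acts on $L^2(\mathbb R)$. The matrix (A1) is concentrated near $v=\lambda\bar v'$. Hence $\Phi$ improves the decay rate of the coefficients, and it is trace class on $\mathcal A$.

The rotation $\rho:(m,n)\to\big((m-3n)/2,(m+n)/2\big)$ acts on functions by a fractional Fourier transform. Invariance of $\xi$ means

$$\xi(x)=e^{-i\pi/12}\omega^{-1/2}\int e^{i\pi(x^2-4xy+y^2)/2\omega}\,\xi(y)\,dy.\tag{A2}$$

The reflection $v\to\bar v$ reverses rotations, so Eq. (A1) gives $\rho\Phi=\Phi\rho^{-1}$.

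The map $(m,n)\to(-n,m)$ acts by $\xi\to\tilde\xi$. Equation (7) is equivalent to $\Phi(h^p)=\mu^{-p}h^p$ for $p=0,1,2$. By the covariance of Eq. (A1) and the inversion symmetry of $h$, these equations also hold for chain II with $\tilde\xi$.

To calculate the trace, let $K$ be the real kernel of one or two steps, with or without inversion. Write the initial phase as $\theta=\varepsilon\theta'$, where $\theta'$ is the final phase. Thus $\varepsilon=-\omega$ for $\Phi$, $\varepsilon=\omega$ for $\Phi\rho^3$, and $\varepsilon=\omega^2$ for $\Phi^2$.

The coefficient of $T_{(m,n)}$ in $K^\dagger T_{(m,n)}K$ is

$$\frac12\int_0^2d\theta'\sum_jK_{j,0}K_{j+n,n}\,e^{i\pi m(\theta+j\omega-\theta')}.$$

Now sum over $m$ and $n$, using $\sum_{m\equiv n}e^{i\pi my}=\sum_l(-1)^{ln}\delta(y-l)$. The delta functions select phases where the final chain equals the initial one, up to a translation by $j$ and the gauge $S^l$. Each contributes a Jacobian $(1-\varepsilon)^{-1}$.

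The sum $\sum_n(-1)^{ln}K_{j+n,n}$ is the trace at such a phase, and $K_{j,0}$ is one of its terms. As $\theta'$ runs over translation-equivalent fixed phases in a unit interval, each term occurs once. The trace of the projection map is therefore

$$\frac1{1-\varepsilon}\sum_{\text{inequivalent fixed phases}}({\rm tr}\,K)^2.\tag{A3}$$

With Eqs. (9) and (14), this yields Eqs. (15) and (16).

## APPENDIX B: ROTATION IDENTITIES

A two-step trace is a lattice sum of $F(v)=\xi(x_1)\xi(x_2)$, where now $v=(X,Y)$. There are two cases.

- Without inversion, $x_1=X-\omega Y$ and $x_2=Y-\omega X$. Set $q=X^2-Y^2$ and $d=4$.
- With inversion, $x_1=X+\omega Y$ and $x_2=\omega X-Y$. Set $q=X^2+XY-Y^2$ and $d=5$.

In both cases $x_1^2-x_2^2=4\omega q(v)$, and the Jacobian is $2\omega\sqrt d$. Let $B(v,v')=q(v+v')-q(v)-q(v')$, and let $L^*$ be the dual of $\mathbb Z^2$ with respect to $B$. For $4d$ representatives $v$ of $\frac12L^*/\mathbb Z^2$, define

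$$C_v=\sum_{n\in\mathbb Z^2}e^{2\pi iB(v,n)}F(v+n).$$

Apply Eq. (A2) to the first factor of $F$ and its complex conjugate to the second:

$$F(v)=2\sqrt d\int e^{2\pi i[q(v)+q(v')-2B(v,v')]}F(v')\,dv'.$$

Poisson summation turns this into

$$C=GC,\qquad G_{vv'}=\frac1{2\sqrt d}\,e^{2\pi i[q(v)+q(v')-2B(v,v')]}.\tag{B1}$$

The matrix $G$ is symmetric and unitary. It represents the $60^\circ$ rotation, so $G^3=1$ on even vectors.

In the same way, $\tilde F(v)=\sqrt d\int e^{-2\pi iB(v,v')}F(v')\,dv'$ gives the chain II trace at $\theta=0$:

$$\tilde C_0=d^{-1/2}\sum_{v\in L^*/\mathbb Z^2}C_v.\tag{B2}$$

**The case $d=4$.** The phases fixed by two steps are $\theta=(b\omega-a)/4$, with $a,b=0,\dots,3$. Up to sign, their normalized traces are

$$M_{ab}=\mu(1-\mu^{-2})\,C_{(a/4,\,b/4)}.$$

Four of them are already known. In

$${\rm tr}(K_k^-)^2=\sum_{j,l}(-1)^{k(j+l)}\xi(\theta+j\omega-l)\,\xi(\theta+l\omega-j),$$

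substitute $(X,Y)=(k/4-l,\,k/4-j)$. For $K_1^+$, substitute $(X,Y)=(l+1/4,\,-j-1/4)$. Equation (11) then gives

$$M_{00}=A,\qquad M_{11}=Q-2,\qquad M_{22}=2\lambda,\qquad M_{13}=-(P+2).$$

The matrix $M$ is real and symmetric. Evenness of $F$ splits it into an even block, with basis $e_0,\ (e_1-e_3)/\sqrt2,\ e_2$, and the odd entry

$$M_{11}+M_{13}=Q-P-4.$$

Equation (B1) says that $M$ commutes with the matrix $\frac12\zeta^{a^2-4aa'+a'^2}$, where $\zeta=e^{i\pi/8}$. Twice the even block of this matrix is

$$G_R+iG_I=\begin{pmatrix}1&\sqrt2\zeta&i\\\sqrt2\zeta&0&\sqrt2\zeta^{-3}\\i&\sqrt2\zeta^{-3}&-1\end{pmatrix}.$$

The real symmetric matrices $G_R$ and $G_I$ commute and are traceless. They obey ${\rm tr}\,G_R^2={\rm tr}\,G_I^2=6$ and ${\rm tr}\,G_RG_I=0$. Together with the identity they are three independent commuting matrices, so they span the commutant. The even block of $M$ is thus

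$$c_0+c_1G_R+wG_I.$$

Its diagonal gives $c_0+c_1=A$, $c_0-c_1=2\lambda$ and $c_0=M_{11}-M_{13}=P+Q$. This is Eq. (17).

Equation (B2) gives

$${\rm tr}\,\tilde R^2=\tfrac12(M_{00}+2M_{02}+M_{22})=c_0+w.$$

Finally, $\sum M_{ab}^2=3c_0^2+6c_1^2+6w^2+(Q-P-4)^2$. This is Eq. (19).

**The case $d=5$.** The group $L^*/\mathbb Z^2$ consists of $v_k=k(2/5,1/5)$, with $k=0,\dots,4$. On these points,

$$G_{v_kv_{k'}}=\frac1{2\sqrt5}\,e^{2\pi i(k^2-4kk'+k'^2)/5}.$$

Let $e$ be the unit vector at $v_0$, and let $\tilde e$ be the normalized sum of the five unit vectors at the $v_k$. The Gauss sums modulo 5 give

$$\langle e,\tilde e\rangle=\frac1{\sqrt5},\qquad\langle e,Ge\rangle=\langle e,G\tilde e\rangle=-\langle\tilde e,G\tilde e\rangle=\frac1{2\sqrt5}.$$

For the even vector $f=\tilde e-e/g$, it follows that

$$\|f\|^2=\frac3{\sqrt5\,g},\qquad\langle f,Gf\rangle=-\frac3{2\sqrt5\,g}.$$

Hence

$$\|f+Gf+G^2f\|^2=3\|f\|^2+6\,{\rm Re}\langle f,Gf\rangle=0.$$

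Since $C=GC$, we conclude that $f\cdot C=0$. By Eq. (B2), this means $\tilde C_0=C_0/g$. After multiplication by $\mu(1-\mu^{-2})$, $\tilde C_0$ becomes ${\rm tr}\,\tilde R^2I$ and $C_0$ becomes $r^2-r^{-2}$. This is Eq. (18).

## APPENDIX C: ORIGIN OF THE COUNTS IN (H2)

This appendix motivates (H2). It does not prove it for the limit $h$.

For $h_0$, chain I is a three-term recurrence with hopping $-2\cos\pi[\theta+(j+1/2)\omega]$. Chain II is a five-term recurrence with constant outer coefficients. This accounts for the dimensions two and four.

The Wronskian of chain I is proportional to the hopping on the link $(0,1)$, which has a simple zero at $\theta_s$. On nearest-neighbor perturbations, $\ell(O)\propto O_{(1,1)}-O_{(-1,1)}$. Its rotations are the six differences of adjacent amplitudes, of which five are independent.

To count $\mathcal D$, order the $T_v$ in hexagonal shells, with $6n$ elements in shell $n\ge1$.

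- For $n\ge3$, the products $h_0T_v$ and $T_vh_0$ from shell $n-1$ give $12(n-1)$ relations. The products $h_0T_vh_0$ make $6(n-2)$ of them redundant. The remaining $6n$ match the size of the shell.
- Shell 2 has $12-1$ relations and retains one direction.
- Shell 1 has the single relation $h_0$ and retains five directions.

Including the constant, the total is seven.

An exact renormalization step preserves these properties, because the Hamiltonian is invertible on the discarded levels. Assumption (H2) is that they also survive the limit.
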